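\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bbk}{\Bbbk}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\vf}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\hot}{\,\hat{\otimes}\,}
\newcommand{\mMC}{\mathfrak{MC}_{\bullet}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\curv}{\mathsf{curv}}
\newcommand{\sLie}{\mathfrak{S}\mathsf{Lie}_{\infty}}
\newcommand{\uS}{\underline{S}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title{A Sharp Form of the Goldman--Millson Theorem\\
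for Filtered $L_\infty$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolgushev and Rogers proved that a filtered quasi-isomorphism of complete
$L_\infty$-algebras induces a weak equivalence of Deligne--Getzler--Hinich
$\infty$-groupoids. We show that it suffices to control a later page of the
spectral sequence, in low degrees only. When the homotopy fiber and a target
complex of finite depth are prescribed, we determine this page exactly.
When the linear term itself is prescribed, we show that the corresponding
question encodes arbitrary Diophantine equations, and therefore has no
cohomological answer.
\end{abstract}

\section{Introduction}

The Maurer--Cartan (MC) elements of an $L_\infty$-algebra $L$, together with
their gauge equivalences and higher homotopies, form a Kan complex $\mMC(L)$,
the Deligne--Getzler--Hinich (DGH) $\infty$-groupoid \cite{Ge,Hi}. A theorem of
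Goldman--Millson type \cite{GM} gives conditions on the linear term of an
$\infty$-morphism $U$ under which $\mMC(U)$ is an equivalence. In this paper we
ask how weak these conditions can be.

We work over a field $\bbk$ of characteristic zero, in the setting of \cite{DR}.
Every $L_\infty$-algebra has a complete filtration
$L=\cF_1L\supset\cF_2L\supset\cdots$, and filtration degrees add under the
brackets and under the Taylor coefficients of $\infty$-morphisms. Dolgushev and
Rogers \cite[Theorem 1.1]{DR} proved that $U:L\to\tL$ induces a weak equivalence
if its linear term $\vf$ is a quasi-isomorphism on every $\cF_pL$.

An ordinary quasi-isomorphism is not enough. Let $A_p$ be the dg Lie algebra
spanned by $x$, of degree $1$ and filtration degree $p$, and $[x,x]$, of
filtration degree $2p$, with $\pa x=-\frac12[x,x]$. It is acyclic, yet it has
two inequivalent MC elements, $0$ and $x$. This example suggests the following
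invariant. The \emph{depth} $\dep V$ of a filtered complex $V$ is the least $p$
for which there is an element
\begin{equation}\label{int-depth}
x\in\cF_pV^1 \quad\text{with}\quad \pa x\in\cF_{2p}V,\qquad
x\notin\cF_{p+1}V+\pa V^0 .
\end{equation}
If there is no such $p$, the depth is $\infty$. Write $E_r^{p,n}$ for the part of
the $r$-th page of the spectral sequence in filtration degree $p$ and
\emph{total} degree $n$. Then $\dep V\ge r$ means that $E_p^{p,1}(V)=0$ for all
$p<r$.

We call $U$ a \emph{GM equivalence} if $\mMC(U)$ is a homotopy equivalence and,
for every MC element $\al$ of $L$, the linear term $\vf^\al$ of the twisted
morphism is bijective on $H^n$ for $n\le1$ and injective on $H^2$. The second
requirement is the classical hypothesis of \cite{GM}, imposed at every point.

\begin{thm}\label{thm:page}
Let $r\ge1$, and let $U:L\to\tL$ be an $\infty$-morphism of filtered
$L_\infty$-algebras of depth at least $r$. If $E_r(\vf)$ is bijective in total
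degrees $\le1$ and injective in total degree $2$, then $U$ is a GM equivalence.
\end{thm}

For $r=1$ the depth condition is empty, and we recover the theorem of Dolgushev
and Rogers. For $r\ge 2$, the morphisms $0\to A_{r-1}$ and $A_{r-1}\to0$ show
that neither of the two depth bounds can be lowered.

The closest earlier result is due to Schwarz \cite[Theorem 1.1]{Sch}. He obtains
a weak equivalence when the page $E_r$ of the mapping cone of $\vf$ vanishes in
all degrees and, for all $j$ with $2^j<r$,
\begin{equation}\label{int-Schwarz}
H^1(\cF_{2^j}L/\cF_{m_j}L)=H^1(\tL/\cF_{m_j}\tL)=H^0(\tL/\cF_{m_j}\tL)=0,
\end{equation}
where $m_j=\min(2^{j+1},r)$. Fresse and Willwacher \cite[Theorem 26]{FW} observed
that the condition on $H^0$ is superfluous for $r=2$. Theorem \ref{thm:page} has
no condition on $H^0$ for any $r$, and it allows the groups $H^1$ in
\eqref{int-Schwarz} to be nonzero. For $r\ge2$, however, the vanishing of $E_r$
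of the cone is a different condition from the bijectivity of $E_r(\vf)$; see
Example \ref{ex:four}. Our main result, Theorem \ref{thm:main}, contains both
Theorem \ref{thm:page} and the theorem of Schwarz as special cases.

Theorem \ref{thm:main} also has a converse. The \emph{fiber} of $\vf$ is the
shifted cone $L\oplus\tL[-1]$, with the direct sum filtration. For an integer
$a\ge1$, define $\dep_aV$ as in \eqref{int-depth}, but with $\cF_{2p}$ replaced by
$\cF_{\min(2p,a)}$ and with $p<a$. Put $\dep_aV=a$ if there is no such $p$.

\begin{thm}\label{thm:iff}
Let $K$ and $V$ be complete filtered complexes with $a=\dep V<\infty$, and put
$r=\dep_aK$. Consider all $\infty$-morphisms whose target has underlying filtered
complex $V$ and whose linear term has fiber filtered quasi-isomorphic to $K$. The
following are equivalent:
\begin{itemize}
\item[(i)] all these morphisms are GM equivalences;
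\item[(ii)] $E_r(K)$ vanishes in total degrees $\le2$.
\end{itemize}
If $E_r(K)$ is nonzero in some total degree $\le1$, then one of these morphisms
does not even induce a weak equivalence.
\end{thm}

We claim no converse for targets of infinite depth. If one asks only for a weak
equivalence, we determine the exact role of total degree $2$ when $\dep_aK=a$
(Proposition \ref{prop:pure}), but not in general.

One might hope for still more, namely a necessary and sufficient cohomological
condition on the individual chain map $\vf$. There is none.

\begin{thm}\label{thm:dio}
From any finite system of polynomial equations with rational coefficients one can
construct a filtration-preserving chain map $\vf:L\to\tL$ of finite-dimensional
filtered complexes over $\mathbb{Q}$ such that, for every field $\bbk$ of
characteristic zero, the following are equivalent:
\begin{itemize}
\item[(i)] for all filtered $L_\infty$-structures on the complexes $L\otimes\bbk$
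and $\tL\otimes\bbk$, every $\infty$-morphism with linear term $\vf\otimes\bbk$
induces a weak equivalence;
\item[(ii)] the system has no solution in $\bbk$.
\end{itemize}
\end{thm}

The equation $y^2=2$ shows that property (i) is not preserved by field
extensions. It therefore cannot be expressed through dimensions of cohomology
groups or ranks of maps between them.

In Section \ref{sec:prelim} we state Theorem \ref{thm:main} and treat the case of
a zero target. The general case is proved in Sections \ref{sec:fibration} and
\ref{sec:fibers}. Sections \ref{sec:converse} and \ref{sec:dio} contain the proofs
of Theorems \ref{thm:iff} and \ref{thm:dio}. Three computations with filtered
complexes are collected in Appendix \ref{app}.

\subsubsection*{Notation and conventions}

Filtered complexes are complete, and $\cF_pV=V$ for $p\le1$. We write $\cF_p$ when
the space is clear. A \emph{filtered quasi-isomorphism} is a quasi-isomorphism on
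every $\cF_p$. If basis vectors are assigned \emph{weights}, then $\cF_p$ is the
span of those of weight $\ge p$. A functional defined in one degree, or on one
direct summand, is extended by zero. We denote by $\Om_n$ the polynomial forms on
$\Delta^n$, with differential $d$, so that $\Om_1=\bbk[t,dt]$. The symbol $\hot$
is the completed tensor product.

\section{Preliminaries}\label{sec:prelim}

From now on we use shifted $L_\infty$-algebras ($\sLie$-algebras), as in
\cite[Section 2]{DR}. \emph{All degrees in the Introduction are thus lowered by
one.} The structure is a square-zero coderivation $\cQ$ of
$\uS(L)=\bigoplus_{m\ge1}S^m(L)$, and the brackets $\{\ ,\dots,\ \}_m$ are graded
symmetric of degree $1$. For a coderivation or a coalgebra morphism, a prime
denotes its composition with the projection $p_1$ onto $S^1$. For $z\in L^0$ put
\[
\curv(z)=\pa z+\sum_{m\ge2}\frac1{m!}\{z,\dots,z\}_m,\qquad
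\pa^zv=\pa v+\sum_{m\ge1}\frac1{m!}\{z,\dots,z,v\}_{m+1}.
\]
The Bianchi identity reads $\pa^z\curv(z)=0$. The MC elements are the zeros of
$\curv$, and the $n$-cells of $\mMC(L)$ are the MC elements of $L\hot\Om_n$. An
$\infty$-morphism acts on them by $U_*(\al)=\sum_{m\ge1}U'(\al^m)/m!$. The twist
of $L$ by an MC element $\al$ is denoted by $L^\al$, and
$\vf^\al(v)=\sum_{m\ge0}U'(\al^mv)/m!$.

We use the following known facts.
\begin{itemize}
\item[(F1)] If $\vf$ is a filtered quasi-isomorphism, then $\mMC(U)$ is a weak
equivalence \cite[Theorem 2.2]{DR}.
\item[(F2)] If $\vf$ is surjective on every $\cF_p$, then $\mMC(U)$ is a Kan
fibration \cite[Theorem 2]{Ro}.
\item[(F3)] For $\al\in\MC(L)$ and $y\in L^{-1}$ there is a $1$-cell
$\al(t)+dt\,y$ with $\al(t)=\al+\int_0^t\pa^{\al(u)}y\,du$
\cite[Lemma A.1 and Remark B.1]{DR}.
\item[(F4)] Suppose that, for every $n\ge1$, a $1$-cell with $dt$-coefficient in
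$\cF_n$ joins $\al_n$ to $\al_{n+1}$. Then a $1$-cell joins $\al_1$ to
$\lim\al_n$ \cite[Lemma C.1]{DR}.
\item[(F5)] If $L$ is abelian, then $\pi_n(\mMC(L),0)\cong H^{-n}(L)$ for $n\ge0$;
see \cite{Ge,Be} and the proof of \cite[Proposition 2.4]{DR}.
\end{itemize}

\subsection{Pages and depth}

For a filtered complex $V$ we have
\[
E_r^{p,n}(V)=\im\big(H^n(\cF_p/\cF_{p+r})\to H^n(\cF_{p-r+1}/\cF_{p+1})\big).
\]
So a class is represented by $x\in\cF_pV^n$ with $\pa x\in\cF_{p+r}$, and it is
zero exactly when $x\in\cF_{p+1}+\pa\cF_{p-r+1}$. For $1\le c\le\infty$, the number
$\dep_cV$ is the least $p$ with $1\le p<c$ for which
\[
H^0(\cF_p/\cF_{\min(2p,c)})\to H^0(V/\cF_{p+1})
\]
is nonzero, and it is $c$ if there is no such $p$. We have
$\dep_cV\le\dep_\infty V=\dep V$. These formulas show that $E_r$ and $\dep_c$ are
invariant under filtered quasi-isomorphisms.

\begin{lem}\label{lem:stable}
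\emph{(a)} If $E_r^{p,n}(V)=0$ for all $p$, then $H^n(V)=0$.

\emph{(b)} The conditions $E_r^{p,n}(V)=0$ and $\dep V\ge r$ are preserved when
$\pa$ is replaced by a differential $\pa+\delta$ with
$\delta\cF_j\subset\cF_{j+r}$ for all $j$.
\end{lem}

\begin{proof}
(a) A cocycle in $\cF_p$ differs from a cocycle in $\cF_{p+1}$ by $\pa y_p$, with
$y_p\in\cF_{p-r+1}$. Iterating gives a convergent series $\sum y_p$, whose sum is
a primitive.

(b) The first condition is preserved because $\delta\cF_p\subset\cF_{p+r}$ and
$\delta\cF_{p-r+1}\subset\cF_{p+1}$. The second is preserved because, for $p<r$,
we have $\delta\cF_p\subset\cF_{2p}$ and
$\delta V\subset\cF_{r+1}\subset\cF_{p+1}$.
\end{proof}

\subsection{Shifted fibers and Theorem \ref{thm:main}}

For a filtration-preserving chain map $\vf:L\to\tL$ and an integer $s\ge0$, define
$K_s(\vf)$ by
\[
K_s(\vf)^n=L^n\oplus\tL^{n-1},\qquad \pa(x,y)=(\pa x,\vf x-\pa y),\qquad
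\cF_pK_s(\vf)=\cF_pL\oplus\cF_{p-s}\tL .
\]
Thus $K_0(\vf)$ is the fiber. Up to a shift, $K_s(\vf)$ is the $s$-cone of
\cite{CELW}. By the long exact sequence, the cohomological requirement in the
definition of a GM equivalence says that $H^n(K_0(\vf^\al))=0$ for $n\le1$.

\begin{thm}\label{thm:main}
Let $U:L\to\tL$ be an $\infty$-morphism of filtered $\sLie$-algebras with linear
term $\vf$. Let $0\le s<r\le a$ be integers, and put $K=K_s(\vf)$. Assume that
\begin{itemize}
\item[(H1)] $\dep\tL\ge a$ and $\dep_{a+s}K\ge r$;
\item[(H2)] $E_r^{p,n}(K)=0$ if $n\le0$, and also if $n=1$ and $p\ge a+s$.
\end{itemize}
Then $\mMC(U)$ is a homotopy equivalence. Moreover, if $n$ is any degree such that
$E_r^{p,n}(K)=0$ for all $p$, then $H^n(K_0(\vf^\al))=0$ for every
$\al\in\MC(L)$.
\end{thm}

Theorem \ref{thm:page} follows from the case $a=r$, $s=r-1$, by Lemma
\ref{lem:page}. The theorem of Schwarz follows from the case $a=r$, $s=0$, by Lemma
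\ref{lem:Schwarz}. The implication (ii)$\Rightarrow$(i) of Theorem \ref{thm:iff}
follows from the case $s=0$.

\subsection{What if the target is zero?}

The idea of first gauging MC elements into $\cF_r$ is taken from \cite{Sch}. The
last step of the next proof is a weak form of Berglund's computation of homotopy
groups \cite{Be}.

\begin{prop}\label{prop:zero}
Let $L$ be a filtered $\sLie$-algebra with $\dep L\ge r$.
\begin{itemize}
\item[(a)] Every component of $\mMC(L)$ has a vertex in $\cF_rL$.
\item[(b)] If also $E_r^{p,n}(L)=0$ for all $p$ and all $n\le0$, then $\mMC(L)$ is
contractible.
\end{itemize}
\end{prop}

\begin{proof}
Let $\al\in\cF_pL$ be an MC element. The MC equation gives $\pa\al\in\cF_{2p}$.
Suppose that $\al+\pa y\in\cF_{p+1}$ for some $y\in L^{-1}$, so that
$\pa y\in\cF_p$. The $1$-cell of (F3) satisfies
\[
\al(t)=\al+t\,\pa y+\sum_{m\ge1}\frac1{m!}\int_0^t\{\al(u),\dots,\al(u),y\}_{m+1}\,du .
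\]
Since $y\in\cF_1$, induction on the filtration degree shows that $\al(t)$ has
coefficients in $\cF_p$. The integrals then lie in $\cF_{p+1}$, and hence
$\al(1)\in\cF_{p+1}$.

For $p<r$ the depth condition provides such a $y$. This proves (a).

Assume the hypothesis of (b). For $p\ge r$ we have
$\pa\al\in\cF_{2p}\subset\cF_{p+r}$, so $y$ exists and can be taken in
$\cF_{p-r+1}$. Starting in $\cF_r$, we obtain a sequence of $1$-cells as in (F4)
whose vertices tend to $0$. Hence $\mMC(L)$ is connected.

Let $n\ge1$, and let $I_n\subset\Om_n$ be the ideal of forms that vanish on every
face. Its cohomology is spanned by $\omega=dt_1\cdots dt_n$, and $\omega^2=0$.
Hence $L\otimes\bbk\omega$ is an abelian subalgebra of $L\hot I_n$, and the
inclusion is a filtered quasi-isomorphism. By (F1), (F5) and Lemma
\ref{lem:stable}(a),
\[
\pi_0\,\mMC(L\hot I_n)\cong H^{-n}(L)=0 .
\]
An element of $\pi_n(\mMC(L),0)$ is represented by an MC element $\sigma$ of
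$L\hot I_n$. We have just shown that some MC element of $L\hot(I_n\otimes\Om_1)$
joins $\sigma$ to $0$. Its restrictions to the simplices of
$\Delta^n\times\Delta^1$ form a homotopy from $\sigma$ to $0$ relative to the
boundary. So $\pi_n$ is trivial.
\end{proof}

\subsection{The structure of the proof of Theorem \ref{thm:main}}

The proof in \cite{DR} compares the quotients $L/\cF_k$ and $\tL/\cF_k$. Under our
hypotheses these need not have equivalent DGH groupoids, so we study homotopy
fibers instead. In Section \ref{sec:fibration} we replace $U$ by a strict
surjection $N\to\tL$ whose kernel contains $K_s(\vf)$ as a direct summand. In
Section \ref{sec:fibers} we lift every MC element of $\cF_a\tL$ to an MC element of
$\cF_rN$. By Lemma \ref{lem:stable}, twisting by such a lift preserves the
conditions needed in Proposition \ref{prop:zero}. That proposition then shows that
the fiber is contractible.

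\section{$U$ can be replaced by a fibration}\label{sec:fibration}

We use a mapping path construction (compare \cite{Ro}) in which $dt$ has weight
$s$. The weighted path object comes from \cite[Definition 2.4]{CG}. We write
elements of $\tL\hot\Om_1$ as $\ga=\ga_0(t)+dt\,\ga_1(t)$, and declare that
\begin{equation}\label{weighted}
\ga\in\cF_p\iff \ga_0\in\cF_p\tL\hot\bbk[t]\ \text{ and }\
\ga_1\in\cF_{p-s}\tL\hot\bbk[t].
\end{equation}
This filtration is compatible with the $\sLie$-structure. Let $J\subset\Om_1$ be
the subcomplex with $J^0=t(1-t)\bbk[t]$ and $J^1=dJ^0$. Put $M=\tL\hot J$, filtered
by \eqref{weighted}.

\begin{prop}\label{prop:path}
There are a filtered $\sLie$-algebra $N$, strict morphisms $\rho:N\to L$ and
$\pi:N\to\tL$, and an $\infty$-morphism $j:L\to N$ with the following properties.
\begin{itemize}
\item[(a)] We have $\rho j=\id$ and $\pi j=U$. The map $\mMC(j)$ is a weak
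equivalence, and $\mMC(\pi)$ is a Kan fibration.
\item[(b)] The filtered complex $P=\ker\pi$ is isomorphic to $K_s(\vf)\oplus M$.
\item[(c)] If $a\ge s$ and $\beta\in\cF_a\tL$ is an MC element, then there is
$z\in\cF_aN^0$ with $\pi z=\beta$ and $\curv(z)\in\cF_{a+s}P$.
\end{itemize}
\end{prop}

\begin{proof}
Let $T=L\oplus(\tL\hot\Om_1)$ be the product $\sLie$-algebra, with coderivation
$\cQ_T$. Let $\rho:T\to L$ be the projection. Let
$\mathrm{ev}_0,\mathrm{ev}_1:T\to\tL$ be the evaluations of the second component
at $t=0$ and $t=1$. Define a coalgebra endomorphism $\Phi$ of $\uS(T)$ by
\[
\Phi'=p_1+\big(0,\,(1-t)\,U'\circ\uS(\rho)\big).
\]
Since $\uS(\rho)\Phi=\uS(\rho)$, the same formula with a minus sign defines the
inverse of $\Phi$. Both maps are compatible with the filtration. From now on we
give $T$ the structure $\cQ=\Phi^{-1}\cQ_T\Phi$. The maps $\rho$ and
$\mathrm{ev}_1$ are still strict morphisms, because $\rho\Phi'=\rho p_1$ and
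$\mathrm{ev}_1\Phi'=\mathrm{ev}_1p_1$. The new differential is
\begin{equation}\label{new-diff}
\pa(x,\ga)=\big(\pa x,\ (\pa+d)\ga-dt\,\vf x\big).
\end{equation}

Put $N=\ker\mathrm{ev}_0$. We check that $N$ is a subalgebra. The two
$\infty$-morphisms $f=\uS(\mathrm{ev}_0)\Phi$ and $g=U\,\uS(\rho)$ from $(T,\cQ)$
to $\tL$ satisfy $f'-g'=\mathrm{ev}_0\,p_1$. So $f=g$ on $\uS(N)$, and on $\uS(N)$
we get
\[
\mathrm{ev}_0\,\cQ'=(f'-g')\cQ=\cQ_{\tL}'(f-g)=0 .
\]
Let $\pi$ be the restriction of $\mathrm{ev}_1$ to $N$, and let
$j=\Phi^{-1}\circ(\id,U)$. Then $j'=(p_1,tU')$. Hence $j$ takes values in $N$, and
$\rho j=\id$, $\pi j=U$.

The filtrations \eqref{weighted} for different $s$ define the same topology, so
they give the same simplicial set $\mMC(N)$. In proving (a) we may therefore take
$s=0$. The maps $\rho$ and $\pi$ are surjective on every $\cF_p$, with sections
$x\mapsto(x,0)$ and $v\mapsto(0,tv)$. The kernel of $\rho$ has the
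filtration-preserving contraction $\ga\mapsto\int_0^t\ga_1(u)\,du$. So $\rho$ is a
filtered quasi-isomorphism, and then so is the linear term of $j$. Now (a) follows
from (F1) and (F2).

The forms that vanish at both endpoints are $\bbk\,dt\oplus J$. By
\eqref{new-diff}, the map $(x,y)\mapsto(x,-dt\,y)$ identifies $K_s(\vf)$ with a
subcomplex of $P$ complementary to $M$, compatibly with the filtrations. This
proves (b).

For (c), take $z=(0,t\beta)$. On $\uS(0\oplus\tL\hot\Om_1)$ the map $\Phi$ is the
identity, so $\cQ=\cQ_T$ there. The MC equation for $\beta$ gives
\[
\curv(z)=\Big(0,\ dt\,\beta+\sum_{m\ge2}\frac{t^m-t}{m!}\{\beta,\dots,\beta\}_m\Big).
\]
The first summand lies in $\cF_{a+s}$, and the others lie in
$\cF_{2a}\subset\cF_{a+s}$.
\end{proof}

\section{The fibers are contractible}\label{sec:fibers}

Assume the hypotheses of Theorem \ref{thm:main}. By Lemma \ref{lem:M} we have
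$E_r(M)=0$ and $\dep_{a+s}M\ge a$. Proposition \ref{prop:path}(b) therefore gives
\begin{equation}\label{P-OK}
E_r^{p,n}(P)\cong E_r^{p,n}(K),\qquad \dep P\ge\dep_{a+s}P\ge r .
\end{equation}

\begin{prop}\label{prop:fiber}
For every MC element $\beta\in\cF_a\tL$, the fiber of $\mMC(\pi)$ over $\beta$ has a
vertex in $\cF_rN$ and is contractible.
\end{prop}

\begin{proof}
We improve approximate solutions one filtration degree at a time.

\begin{claim}\label{cl:step}
Let $q\ge a+s$, and let $z\in\cF_rN^0$ satisfy $\pi z=\beta$ and
$\curv(z)\in\cF_qP$. Then there is $x\in\cF_rP^0\cap\cF_{q-r+1}P^0$ with
$\curv(z-x)\in\cF_{q+1}P$.
\end{claim}

To prove the claim, put $\theta=\curv(z)$. Since $z\in\cF_r$, the Bianchi identity
gives $\pa\theta\in\cF_{q+r}$. By (H2) and \eqref{P-OK}, there is
$x\in\cF_{q-r+1}P^0$ with $\theta-\pa x\in\cF_{q+1}$. In particular,
$\pa x\in\cF_q\subset\cF_{a+s}$.

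If $q-r+1<r$, we must still move $x$ into $\cF_r$. Suppose that $x\in\cF_p$ with
$p<r$. Since $\dep_{a+s}P\ge r$ and $\pa x\in\cF_{a+s}$, we can move $x$ into
$\cF_{p+1}$ by adding a coboundary of $P$. This does not change $\pa x$. After
finitely many such steps, $x\in\cF_r\cap\cF_{q-r+1}$.

Now $\curv(z-x)$ is $\theta-\pa x$ plus a sum of brackets. Each bracket has one
argument $x\in\cF_{q-r+1}$ and at least one further argument, $x$ or $z$, in
$\cF_r$. So $\curv(z-x)\in\cF_{q+1}$. It lies in $P$ because $\pi$ is strict and
$\pi(z-x)=\beta$. This proves the claim.

Start with the element of Proposition \ref{prop:path}(c), and apply the claim for
$q=a+s,\,a+s+1,\dots$. The corrections tend to zero. In the limit we obtain an MC
element $z\in\cF_rN$ with $\pi z=\beta$.

Translation by $z$ identifies the fiber over $\beta$ with $\mMC(P^z)$, where $P^z$
is the ideal $P$ with the structure twisted by $z$. The operator $\pa^z-\pa$ raises
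the filtration by $r$. By \eqref{P-OK}, (H2) and Lemma \ref{lem:stable}(b), we have
$\dep P^z\ge r$ and $E_r^{p,n}(P^z)=0$ for $n\le0$. Proposition \ref{prop:zero}(b)
shows that $\mMC(P^z)$ is contractible.
\end{proof}

\subsection{The end of the proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:zero}(a), every component of $\mMC(\tL)$ has a vertex in
$\cF_a\tL$. Thus the Kan fibration $\mMC(\pi)$ has a contractible fiber over a
vertex of each component, and so it is a weak equivalence. Hence
$\mMC(U)=\mMC(\pi)\circ\mMC(j)$ is a weak equivalence of Kan complexes, that is, a
homotopy equivalence.

Now suppose that $E_r^{p,n}(K)=0$ for all $p$. If $\al\in\cF_rL$ is an MC element,
then $U_*(\al)\in\cF_r\tL$. So the differentials of $K_s(\vf^\al)$ and $K_s(\vf)$
differ by an operator that raises the filtration by $r$. Lemma \ref{lem:stable}
gives $H^n(K_0(\vf^\al))=H^n(K_s(\vf^\al))=0$.

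By Proposition \ref{prop:fiber}, every component of $\mMC(N)$ has a vertex in
$\cF_rN$. Since $\rho j=\id$, every component of $\mMC(L)$ has a vertex in
$\cF_rL$. It remains to see that $H^n(K_0(\vf^\al))$ depends only on the component
of $\al$.

Let $\sigma\in\MC(L\hot\Om_1)$ join $\al_0$ to $\al_1$, and use the usual
filtration, in which $dt$ has weight $0$. Extend $U$ to $L\hot\Om_1$ and twist it
by $\sigma$. The fiber of the resulting linear term maps to each
$K_0(\vf^{\al_i})$ by evaluation. Twisting does not change associated graded
complexes, so on these the two maps are the evaluations
$\mathrm{gr}\,K_0(\vf)\otimes\Om_1\to\mathrm{gr}\,K_0(\vf)$. These are
quasi-isomorphisms. By completeness, so are the two maps themselves. \qed

\section{The vanishing of $E_r(K)$ is necessary}\label{sec:converse}

In this section we finish the proof of Theorem \ref{thm:iff}. Call
$e\in\cF_qK^m$ a \emph{witness} of type $(q,m)$ if
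\[
\pa e\in\cF_{q+r}K,\qquad e\notin\cF_{q+1}K+\pa K^{m-1}.
\]
A witness represents a nonzero class in $E_r^{q,m}(K)$.

\begin{lem}\label{lem:witness}
If $E_r^{p,n}(K)\ne0$, then there is a witness of type $(p,n)$, or one of type
$(q,n-1)$ for some $q$.
\end{lem}

\begin{proof}
Let $e_0$ represent a nonzero class. If $e_0$ is not a witness of type $(p,n)$, then
$e_0-\pa e\in\cF_{p+1}$ for some $e\in K^{n-1}$. No such $e$ lies in
$\cF_{p-r+1}$. Choose one in $\cF_q$ with $q\le p-r$ as large as possible. Then
$\pa e\in\cF_p\subset\cF_{q+r}$, and maximality gives
$e\notin\cF_{q+1}+\pa K^{n-2}$.
\end{proof}

We construct $\sLie$-algebras by the following observation. Let $(L,D)$ be a
filtered complex, and let $Z$ be a graded subspace with
$\im D\subset Z\subset\ker D$. Take a filtered symmetric binary bracket of degree
$1$ that has values in $Z$ and vanishes whenever an argument lies in $Z$. With all
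higher brackets zero, this is an $\sLie$-structure, because each term of each
relation vanishes.

\begin{proof}[Proof of Theorem \ref{thm:iff}]
The implication (ii)$\Rightarrow$(i) was noted after Theorem \ref{thm:main}.
Suppose that $E_r^{p,n}(K)\ne0$ for some $n\le1$. We construct a strict surjection
$U:L=K\oplus V\to V$, given by the projection, that is not a GM equivalence. When
$n\le0$, it will not induce a weak equivalence. Since $U$ is surjective on every
$\cF_p$, its fiber is filtered quasi-isomorphic to its kernel $K$, and $\mMC(U)$ is
a Kan fibration. We take $Z=\pa K\oplus\pa V$ throughout.

\emph{Case 1: $\dep K=q<\infty$.} Choose $e\in\cF_qK^0$ with $\pa e\in\cF_{2q}$,
together with a functional $\xi$ on $K^0$ that kills $\cF_{q+1}+\pa K^{-1}$ and has
$\xi(e)=1$. Let $V$ be abelian. Give $L$ the direct sum differential and the
bracket
\[
\{u,v\}=-2\,\xi(u)\xi(v)\,\pa e .
\]
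Then $0$ and $e$ are vertices of the fiber over $0$. The functional $\xi$ is a
strict morphism to the abelian algebra $\bbk$, whose DGH groupoid is discrete, and
it separates these two vertices. So the fiber is disconnected.

\emph{Case 2: $\dep K=\infty$.} Lemma \ref{lem:witness} gives a witness $e$ of type
$(q,m)$ with $m\le n$. Choose a functional $\xi$ on $K^m$ that kills
$\cF_{q+1}+\pa K^{m-1}$ and has $\xi(e)=1$. If $m=0$, then $q>r$, since otherwise
$\pa e\in\cF_{2q}$ and $\dep K\le q$.

Since $\dep V=a$, there are $b\in\cF_aV^0$ with $\pa b\in\cF_{2a}$ and a functional
$\tau$ on $V^0$ that kills $\cF_{a+1}+\pa V^{-1}$ and has $\tau(b)=1$. We next
choose an element $x\in K^0$ and a functional $\lambda$.
\begin{itemize}
\item If $r=a$, put $x=0$ and $\lambda=\tau$.
\item If $r<a$, then $r=\dep_aK$ provides $x\in\cF_rK^0$ with
$\pa x\in\cF_{\min(2r,a)}$, and a functional $\lambda$ on $K^0$ that kills
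$\cF_{r+1}+\pa K^{-1}$ and has $\lambda(x)=1$. As $\dep K=\infty$, we have
$\pa x\notin\cF_{2r}$, and hence $\pa x\in\cF_a$. If $m=0$, then $\lambda(e)=0$
because $q>r$. In that case we replace $\xi$ by $\xi-\xi(x)\lambda$, which keeps
the stated properties of $\xi$.
\end{itemize}
Put $z=x+b$. In both cases $\pa x\in\cF_a$, the functional $\lambda$ kills
$\cF_{r+1}L+Z$, and
\[
\lambda(z)=\xi(e)=1,\qquad \lambda(e)=\xi(z)=0 .
\]
Define the structure on $L$ by
\begin{align*}
D(k+v)&=\pa k+\pa v-\tau(v)\,\pa x\qquad(k\in K,\ v\in V),\\
\{u,u'\}&=-2\,\tau(u)\tau(u')\,\pa b
-\big(\lambda(u)\xi(u')+\xi(u)\lambda(u')\big)\,\pa e .
\end{align*}
These operations are filtered because $\pa x\in\cF_a$, $\pa b\in\cF_{2a}$ and
$\pa e\in\cF_{q+r}$. The observation above applies, so $L$ is an $\sLie$-algebra.
The projection to $V$ is strict if $V$ is given the bracket
$-2\,\tau(u)\tau(u')\,\pa b$.

We have $Dz=\pa b$ and $\frac12\{z,z\}=-\pa b$, so $z$ is an MC element. On the
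kernel $K$, the twisted differential is
\[
D^zk=\pa k-\xi(k)\,\pa e .
\]
Thus $D^ze=0$ and $\{e,e\}=0$, while $\xi$ kills the values of all operations of
$K^z$. Consequently the abelian algebra $\bbk e$, of degree $m$ and weight $q$, is
a retract of $K^z$ by strict morphisms.

In particular $H^m(K^z)\ne0$. Since $K^z$ is the kernel of the surjection $\vf^z$
and $m\le1$, the morphism $U$ is not a GM equivalence. If $m\le0$, then the fiber
$\mMC(K^z)$ of $\mMC(U)$ has $\mMC(\bbk e)$ as a retract. By (F5) this fiber is
not contractible, so $\mMC(U)$ is not a weak equivalence.
\end{proof}

The next statement concerns weak equivalences alone. Its hypothesis holds whenever
$K=\cF_aK$, and in particular whenever $a=1$.

\begin{prop}\label{prop:pure}
Suppose that $\dep_aK=a$. The following are equivalent:
\begin{itemize}
\item[(i)] every $\infty$-morphism with target of depth $\ge a$ and with fiber
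filtered quasi-isomorphic to $K$ induces a weak equivalence;
\item[(ii)] $E_a^{p,n}(K)=0$ if $n\le0$, and also if $n=1$ and $p\ge a$.
\end{itemize}
\end{prop}

\begin{proof}
Theorem \ref{thm:main} with $s=0$ and $r=a$ gives (ii)$\Rightarrow$(i). Assume (i).
Let $V$ have the basis $b$, $b'=\pa b$, of degrees $0,1$ and weights $a,2a$. Then
$\dep V=a$, so Theorem \ref{thm:iff} gives the vanishing for $n\le0$.

Suppose that $E_a^{p,1}(K)\ne0$ for some $p\ge a$. There are no witnesses of degree
$0$, so Lemma \ref{lem:witness} gives a witness $e$ of type $(p,1)$. Choose $\xi$
as before. On $L=K\oplus V$ put, for $k\in K$,
\[
Dk=\pa k,\quad Db=b'+e,\quad Db'=-\pa e,\qquad
\{b,b\}=-2b',\quad \{b,k\}=-\xi(k)\,\pa e ,
\]
and let all other brackets be zero. These operations are filtered because
$p\ge a$, and $D^2=0$. The only further relation with nonzero terms is
\[
D\{b,b\}+2\{Db,b\}=2\pa e-2\pa e=0 .
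\]
The projection to $V$, with $\{b,b\}=-2b'$, is strict. Now $\mMC(V)$ is the
discrete set $\{0,b\}$, while $\curv(b+k)=e+\pa k\ne0$ for all $k\in K^0$. So the
component of $b$ is missed, contrary to (i).
\end{proof}

\section{A single linear term can encode Diophantine equations}\label{sec:dio}

If an $\sLie$-algebra is concentrated in degrees $\ge0$, then its DGH groupoid is
the discrete set of its MC elements. All algebras in this section are of this kind.
We begin with a small instance of the construction.

\begin{example}\label{ex:four}
Let $L$ have the basis $x,w,e,u$, of degrees $0,1,1,2$ and weights $3,5,6,8$, with
\[
\pa x=w,\qquad \pa e=u,\qquad \{x,x\}=e,\qquad \{x,w\}=-\tfrac12u .
\]
Let $\tL$ have the basis $v,v'$, of degrees $0,1$ and weights $4,8$, with
$\pa v=\{v,v\}=v'$. Define a strict morphism by $\vf x=v$, $\vf w=\vf e=v'$ and
$\vf u=0$.

We have $\dep L=\infty$ and $\dep\tL=4$. The complex $K_0(\vf)$ is the filtered
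direct sum of three two-term complexes, generated by $(x,0)$, $(w,0)$ and $(e,0)$.
Their differentials raise the weight by $1$, $3$ and $2$, so $E_4(K_0(\vf))=0$.
Nevertheless $\MC(L)=\{0\}$ and $\MC(\tL)=\{0,-2v\}$. Hence the hypothesis on
$E_r(\vf)$ in Theorem \ref{thm:page} cannot be replaced by the vanishing of $E_r$
of the cone.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:dio}]
\emph{Step 1: a fixed point problem.} By introducing new variables, we may assume
that the system consists of equations $g_1=\dots=g_m=0$ of degree $\le2$ in
$y_1,\dots,y_n$. By introducing one more variable, we may assume that $g_m=y_n^2$.
Let $G_i(y_0,\dots,y_n)$ be the quadratic form that homogenizes $g_i$. On
$W=\mathbb{Q}^{1+n+m}$, with coordinates $y_0,\dots,y_n,z_1,\dots,z_m$, consider
the homogeneous quadratic map
\[
f_0=\big(y_0^2,\ y_0y_1,\dots,y_0y_n,\ y_0z_1+G_1,\dots,y_0z_m+G_m\big).
\]
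At a fixed point, $y_0$ is $0$ or $1$. If $y_0=0$, then all coordinates vanish. If
$y_0=1$, the fixed point equations reduce to $g_1=\dots=g_m=0$. So $f_0$ has a
nonzero fixed point in $W\otimes\bbk$ exactly when the system has a solution in
$\bbk$.

Let $v_1,\dots,v_N\in W$ be the points with coordinates in $\{0,1,2,3,4\}$. A
polynomial of degree $\le4$ that vanishes at all of them is zero.

\begin{claim}\label{cl:rigid}
Let $f$ be a homogeneous quadratic self-map of $W\otimes\bbk$ such that
$f(v_i)\in\bbk f_0(v_i)$ for all $i$. Then $f=cf_0$ for some $c\in\bbk$.
\end{claim}

Indeed, the $2\times2$ minors of the pair $(f,f_0)$ are quartics that vanish at all
$v_i$, so they are zero. Hence $y_0^2f=hf_0$, where $h$ is the first component of
$f$. The last component $y_0z_m+y_n^2$ of $f_0$ is not divisible by $y_0$. So
$h=cy_0^2$, which proves the claim.

\emph{Step 2: the chain map.} Let $B$ be the symmetric bilinear map with
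$B(v,v)=f_0(v)$. Let $\tL$ consist of $W$, in degree $0$ and weight $10N$, and an
isomorphic copy $\pa W$, in degree $1$ and weight $20N$. Put
\[
p_i=9N+i,\qquad q_i=16N-2i\qquad(1\le i\le N).
\]
Define $L$ and $\vf$ by the following table, in which $1\le i\le j\le N$.
\[
\begin{array}{c|cccc}
\text{basis vector} & x_i & w_i=\pa x_i & e_{ij} & u_{ij}=\pa e_{ij}\\ \hline
\text{degree} & 0&1&1&2\\
\text{weight} & p_i & q_i & p_i+p_j & p_i+q_j\\
\text{image under }\vf & v_i & \pa v_i & -2\,\pa B(v_i,v_j) & 0
\end{array}
\]
Since $9N<p_i\le10N$ and $14N\le q_i<16N$, both $\pa$ and $\vf$ preserve the
filtrations. Extend scalars to $\bbk$.

For any filtered $\sLie$-structure on $L$, an MC element $\al$ lies in the span of
the $x_i$ and satisfies $\pa\al\in\cF_{18N}$. The $w_i$ have weight less than
$18N$, so $\al=0$.

For reasons of degree and weight, a filtered $\sLie$-structure on $\tL$ is just a
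binary bracket $\{v,v\}=-2\,\pa f(v)$, where $f$ is a homogeneous quadratic
self-map of $W\otimes\bbk$. Its MC elements are the fixed points of $f$. Thus an
$\infty$-morphism $L\to\tL$ induces a weak equivalence exactly when $f$ has no
nonzero fixed point.

\emph{Step 3: the map $f=f_0$ occurs.} Define a bracket on $L$ by
\[
\{x_i,x_j\}=e_{ij}\ \ (i\le j),\qquad \{x_i,w_j\}=-u_{ij}\ \ (i<j),\qquad
\{x_i,w_i\}=-\tfrac12u_{ii},
\]
with all other brackets of basis vectors zero, apart from those forced by symmetry.
This bracket is filtered. The only relations with nonzero terms are
\begin{equation}\label{Leibniz}
\pa\{x_i,x_j\}+\{w_i,x_j\}+\{x_i,w_j\}=0,
\end{equation}
and they hold. The map $\vf$ is a strict morphism to $\tL$ with $f=f_0$. So, if the
system has a solution in $\bbk$, then (i) fails.

\emph{Step 4: only multiples of $f_0$ occur.} Take any filtered structures on $L$
and $\tL$, and any $\infty$-morphism $U$ with linear term $\vf$. The morphism
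equation on $x_i^2$ is
\[
\vf\{x_i,x_i\}+2\,U'(w_ix_i)=\pa\,U'(x_i^2)+\{v_i,v_i\}.
\]
Both terms with $U'$ vanish, because $2p_i>10N$ and $p_i+q_i>20N$. Hence
\begin{equation}\label{forced}
\vf\{x_i,x_i\}=-2\,\pa f(v_i).
\end{equation}
The element $\{x_i,x_i\}$ lies in $\cF_{2p_i}L^1$, so it is a linear combination of
the $e_{kl}$. By \eqref{Leibniz}, which holds for every structure, its differential
lies in $\cF_{p_i+q_i}$. So $e_{kl}$, with $k\le l$, can occur only if
\[
k+l\ge2i\qquad\text{and}\qquad k-2l\ge-i .
\]
Since $k\le l$, the first inequality gives $l\ge i$ and the second gives $l\le i$.
Then $k=l=i$. Thus $\{x_i,x_i\}\in\bbk e_{ii}$, and \eqref{forced} yields
$f(v_i)\in\bbk f_0(v_i)$. By Claim \ref{cl:rigid}, $f=cf_0$.

If $v\ne0$ is a fixed point of $cf_0$, then $c\ne0$ and $cv$ is a nonzero fixed
point of $f_0$. So, if the system has no solution in $\bbk$, then $f$ has no
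nonzero fixed point, and (i) holds.
\end{proof}

\appendix
\section{Three computations with filtered complexes}\label{app}

\begin{lem}\label{lem:page}
Put $K=K_{r-1}(\vf)$.
\begin{itemize}
\item[(a)] If $E_r(\vf)$ is injective in total degree $n$ and surjective in total
degree $n-1$, then $E_r^{p,n}(K)=0$ for all $p$.
\item[(b)] If $\dep L\ge r$, then $\dep_{2r-1}K\ge r$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $(x,y)$ represent a class in $E_r^{p,n}(K)$. This means that
\[
x\in\cF_p,\qquad y\in\cF_{p-r+1},\qquad \pa x\in\cF_{p+r},\qquad
\vf x-\pa y\in\cF_{p+1}.
\]
So $\vf x$ represents zero in $E_r^{p,n}(\tL)$. By injectivity,
$x-\pa u\in\cF_{p+1}$ for some $u\in\cF_{p-r+1}L$. After subtracting $\pa(u,0)$, we
may assume that $x\in\cF_{p+1}$.

Then $\pa y\in\cF_{p+1}$, so $y$ represents a class in $E_r^{p-r+1,n-1}(\tL)$. By
surjectivity, there are $v\in\cF_{p-r+1}L$ with $\pa v\in\cF_{p+1}$, and
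$w\in\cF_{p-2r+2}\tL$, such that $y-\vf v-\pa w\in\cF_{p-r+2}$. Now
$(v,-w)\in\cF_{p-r+1}K$ and $(x,y)-\pa(v,-w)\in\cF_{p+1}K$.

(b) Let $p<r$, so that $\min(2p,2r-1)=2p$. Let $(x,y)\in\cF_pK^0$ have differential
in $\cF_{2p}$. Then $x-\pa u\in\cF_{p+1}L$ for some $u\in L^{-1}$. Since
$0\oplus\tL\subset\cF_rK$, we get $(x,y)-\pa(u,0)\in\cF_{p+1}K$.
\end{proof}

\begin{lem}\label{lem:Schwarz}
Assume conditions \eqref{int-Schwarz}, with all degrees lowered by one. Then
$\dep\tL\ge r$ and $\dep_rK_0(\vf)=r$.
\end{lem}

\begin{proof}
Let $p<r$. Choose $j$ with $2^j\le p<2^{j+1}$, and put $m=m_j$. Then
$p<m\le\min(2p,r)$. The map
$H^0(\cF_p\tL/\cF_{2p}\tL)\to H^0(\tL/\cF_{p+1}\tL)$ factors through
$H^0(\tL/\cF_m\tL)=0$. This proves the first assertion.

Let $(x,y)\in\cF_pK_0(\vf)^0$ have differential in $\cF_m$. Since
$H^0(\cF_{2^j}L/\cF_mL)=0$, we can subtract a coboundary $\pa(u,0)$ to arrange that
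$x\in\cF_m$. Then $\pa y\in\cF_m$. Since $H^{-1}(\tL/\cF_m\tL)=0$, we can subtract a
coboundary $\pa(0,w)$ to arrange that also $y\in\cF_m\subset\cF_{p+1}$.
\end{proof}

\begin{lem}\label{lem:M}
Let $M=\tL\hot J$ be as in Section \ref{sec:fibration}. If $s<r$, then $E_r(M)=0$.
If $\dep\tL\ge a$, then $\dep_{a+s}M\ge a$.
\end{lem}

\begin{proof}
Write $D=\pa+d$. The operator $h\ga=\int_0^t\ga_1(u)\,du$ preserves $M$ and
satisfies
\[
\ga=Dh\ga+hD\ga,\qquad h\cF_p\subset\cF_{p-s}.
\]
If $\ga\in\cF_p$ and $D\ga\in\cF_{p+r}$, then $h\ga\in\cF_{p-r+1}$ and
$hD\ga\in\cF_{p+1}$. So $E_r(M)=0$.

Now let $p<a$, and let $\ga\in\cF_pM^0$ satisfy $D\ga\in\cF_{\min(2p,a+s)}$. If
$p>s$, then $\min(2p,a+s)\ge p+s+1$. So $\ga-Dh\ga=hD\ga\in\cF_{p+1}$, as required.

If $p\le s$, then $\min(2p,a+s)=2p$, and every element of $M$ divisible by $dt$
lies in $\cF_{s+1}\subset\cF_{p+1}$. Modulo $\cF_{2p}$, the component $\ga_0$ is a
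finite sum $\sum_if_iv_i$, with linearly independent $f_i\in J^0$, with
$v_i\in\cF_p\tL^0$, and with $\pa v_i\in\cF_{2p}$. Since $\dep\tL>p$, there are
$y_i\in\tL^{-1}$ with $v_i-\pa y_i\in\cF_{p+1}$. Then
$\ga-D\big(\sum_if_iy_i\big)\in\cF_{p+1}M$.
\end{proof}

\end{document}
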